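\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\rank}{rank}

\title[Counting Twisted Resonances with a Ladder Operator]{Counting Twisted Resonances on Hyperbolic Surfaces with a Ladder Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
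We give a short proof of two theorems of Doll, Fedosova and Pohl. On a geometrically finite hyperbolic orbisurface, the resolvent of the Laplacian twisted by a finite-dimensional unitary representation continues meromorphically to~$\C$, and it has $O(r^2)$ poles in the disc of radius~$r$. We continue and estimate the Dirichlet-to-Neumann maps of all ends by one first-order operator, which lowers the spectral parameter by~$1$. Both theorems are then read off from the determinant of a finite matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finitely generated Fuchsian group, which may be elementary and may have torsion, and let $X = \Gamma\backslash\h$. Let $\chi\colon\Gamma\to\mathrm{U}(V)$ be a unitary representation on a Hermitian space~$V$ of finite dimension, and let $E_\chi\to X$ be the associated flat orbibundle. The Laplacian~$\Delta_{X,\chi}$ is self-adjoint and non-negative on~$L^2(X,E_\chi)$, so that
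\[
R_{X,\chi}(s) = (\Delta_{X,\chi} - s(1-s))^{-1}
\]
is holomorphic for $\Rea s>1/2$, $s\notin(1/2,1]$.

\medskip

The purpose of this article is to give a simple proof of the two main results of Doll--Fedosova--Pohl~\cite{DFP}. The first one continues the resolvent.

\begin{theorem}\label{thm:merom}
The family
\[
R_{X,\chi}(s)\colon L^2_\cpt(X,E_\chi)\to L^2_\loc(X,E_\chi)
\]
extends meromorphically to all of~$\C$. At each pole, all coefficients of the principal part have finite rank.
\end{theorem}

A pole~$s_0$ is called a \emph{resonance}, and its \emph{multiplicity} $m_{X,\chi}(s_0)$ is the rank of the residue at~$s_0$. The second result concerns the counting function $N_{X,\chi}(r)\coloneqq\sum_{\abs{s_0}<r}m_{X,\chi}(s_0)$.

\begin{theorem}\label{thm:bound}
As $r\to\infty$, we have $N_{X,\chi}(r)=O(r^2)$.
\end{theorem}

\subsection*{Prior Results}
Without torsion and twist, the continuation is due to Mazzeo--Melrose~\cite{MM} in the absence of cusps and to Guillop\'e~\cite{Gui} in general, and the upper bound is due to Guillop\'e--Zworski~\cite{GZ}. Their proof is presented in Borthwick's book~\cite{Bor} and was extended to the present setting in~\cite{DFP}; see~\cite{Pohl} for a survey of subsequent work. It glues the resolvents of the model ends into a parametrix and estimates a Fredholm determinant in three regions of the $s$-plane. This requires uniform bounds for Bessel functions, the Poisson operator and the scattering matrix of a funnel, Weierstrass products, and the Phragm\'en--Lindel\"of theorem. Parametrix methods also give upper bounds in higher dimensions, see for instance~\cite{CV,BG}. For manifolds without cusps, Vasy~\cite{Vasy} found a microlocal proof of the continuation, and J\'ez\'equel~\cite{Jez} obtained the upper bound from a real-analytic version of it.

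\subsection*{Structure}
We work in a disc of radius~$4n$ around the point $s=n$, where $n$ is a large integer. We cut off the ends and replace them by their Dirichlet-to-Neumann maps, which multiply a Fourier mode of frequency~$\kappa$ by a number~$\Lambda(s)$. The main point is that the outgoing solution for~$s$ arises from the one for~$s+10n$, where energy estimates apply, through $10n$ applications of a \emph{ladder operator}. Up to a scalar, these steps distort Cauchy data by at most~$e^{O(n)}$ if $\kappa\gg n$, whereas the initial solution grows by~$e^{c\kappa}$ across a collar. It follows that $\Rea\Lambda(s)$ stays positive in the whole disc for such~$\kappa$. What remains is a finite matrix. It has $O(n^2)$ rows of size~$O(1)$, which come from the compact part, and $O(n)$ rows of size~$e^{O(n)}$ on average, which come from the low modes. Cramer's rule gives Theorem~\ref{thm:merom}, and Hadamard's inequality together with Jensen's formula gives Theorem~\ref{thm:bound}.

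Thus we need no model resolvents, no scattering theory, no infinite determinants and no uniform estimates of special functions, and we use none of the results of~\cite{DFP} beyond the definition of the Laplacian. Elementary groups and cone points require no separate analysis.

Several ingredients are known. The ladder operator comes from the factorization method of Infeld--Hull~\cite{IH}, and such operators were applied to resonant states of one-dimensional P\"oschl--Teller potentials in~\cite{CGKN}. Levitin--Strohmaier~\cite{LS} compute resonances of surfaces with cusps by coupling Neumann eigenfunctions of the compact part to Fourier modes of the ends. Counting resonances as zeros of a determinant goes back to Melrose~\cite{Mel}, and the use of perturbations of controlled rank to Sj\"ostrand--Zworski~\cite{SZ}. The step that we have not seen elsewhere is the use of the ladder operator for the uniform estimates in Proposition~\ref{prop:dtn}.

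\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:geometry} describes the ends and the compact part of~$X$. In Section~\ref{sec:model} we study the ordinary differential equation in an end. We construct the finite matrix and prove Theorem~\ref{thm:merom} in Section~\ref{sec:resolvent}, and we deduce Theorem~\ref{thm:bound} in Section~\ref{sec:counting}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Conventions}
Sections of~$E_\chi$ are functions $u\colon\h\to V$ with $u(g.z)=\chi(g)u(z)$ for all $g\in\Gamma$. The Laplacian~$\Delta$ acts on them componentwise, and local regularity always refers to these functions on~$\h$. We omit $E_\chi$ from the notation for function spaces. A family of operators $L^2_\cpt\to L^2_\loc$ is meromorphic if its cutoffs to compact sets are meromorphic families of bounded operators, whose poles lie in a common discrete set and have orders bounded independently of the cutoff.

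\subsection*{Estimates}
Throughout, $n\geq2$ is an integer and
\[
D_n\coloneqq\{s\in\C : \abs{s-n}<4n\}\,.
\]
These discs increase to~$\C$, and $\abs{s(s-1)}\leq30n^2$ on~$D_n$. The letters $c$ and~$C$ denote positive constants that may change from line to line. They may depend on~$X$, on~$\chi$ and on the truncation chosen in Section~\ref{sec:geometry}, but never on~$n$, on~$s$ or on the Fourier mode.

\begin{defi}
Let $\lambda$ be meromorphic on~$D_n$ with $0<\lambda(n)<\infty$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item We call $\lambda$ \emph{$C$-coercive} if it is holomorphic and
\[
C^{-1}\lambda(n)\leq\Rea\lambda(s)\leq\abs{\lambda(s)}\leq C\lambda(n)\qquad\text{for all $s\in D_n$}\,.
\]
\item We say that $\lambda$ has \emph{height at most~$h$} if $\lambda=\lambda(n)\,p/q$, where $p$ and~$q$ are holomorphic on~$D_n$ with $p(n)=q(n)=1$ and $\abs p+\abs q\leq e^h$.
\end{enumerate}
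\end{defi}

\subsection*{Ranks of Poles}
Multiplicities will be controlled by the following standard observation.

\begin{lemma}\label{lem:rank}
Let $M(s)$ be a $k\times k$ matrix and let $G_1(s)\colon\C^k\to\mathcal X$ and $G_2(s)\colon\mathcal X\to\C^k$ be bounded operators, where $\mathcal X$ is a Hilbert space. Suppose that all three are holomorphic near~$s_0$ and that $\det M$ vanishes to order $m<\infty$ at~$s_0$. Then each coefficient of the principal part of $G_1M^{-1}G_2$ at~$s_0$ has rank at most~$m$.
\end{lemma}

\begin{proof}
We bring $M$ into Smith normal form over the ring of holomorphic germs at~$s_0$ and absorb the invertible factors into $G_1$ and~$G_2$. Then $M$ is diagonal with entries $(s-s_0)^{m_i}$, where $\sum_im_i=m$. The ranges in question lie in the span of the first $m_i$ Taylor coefficients of the $i$-th column of~$G_1$, for $i=1,\dotsc,k$.
\end{proof}

\section{Geometry of the Surface}\label{sec:geometry}

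\subsection{Ends}
Outside a compact set, $X$ is a disjoint union of finitely many \emph{ends}. These contain no cone points, and each of them is isometric to a cylinder
\[
(\R/\ell\Z)_x\times(a,b)_y\qquad\text{with the metric}\qquad\frac{dx^2+dy^2}{S(y)^2}\,,
\]
where infinity lies at $y=a$ and the data are given by one of the following rows. The last column is used in~\eqref{eq:W}.
\[
\begin{array}{l|cccc}
 & S(y) & a & b & \varepsilon\\ \hline
\text{cusp} & y & -\infty & <0 & 0\\
\text{funnel} & \sin y & 0 & \pi/2 & -1\\
\text{wide end of a parabolic cylinder} & y & 0 & >0 & 0\\
\text{disc end} & \sinh y & 0 & >0 & 1
\end{array}
\]
For non-elementary~$\Gamma$, this is the classical decomposition into a compact core, funnels and cusps, see \cite[\S10.4]{Bea} and \cite[\S2.4]{Bor}. We have put $\cosh r=1/\sin y$ in the funnel metric $dr^2+\cosh^2r\,dx^2$, and $z=-x-iy$ in a cusp at $\infty\in\partial\h$. The elementary groups are checked by inspection. A hyperbolic cyclic group gives two funnels and an infinite dihedral group gives one. A parabolic cyclic group gives a cusp and a wide end. A finite group gives a disc end, with the coordinate $e^{-y+ix}$ in the disc model centered at a fixed point.

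\subsection{Fourier Modes}
Over an end, the sections of~$E_\chi$ are the functions with $u(x+\ell,y)=Uu(x,y)$, where $U\in\mathrm U(V)$ is the monodromy. Let $(\psi_j)$ be an orthonormal basis of~$V$ with $U\psi_j=e^{2\pi i\vartheta_j}\psi_j$. The \emph{modes}
\[
\ell^{-1/2}e^{i\xi x}\psi_j\,,\qquad\xi\in\tfrac{2\pi}{\ell}(\vartheta_j+\Z)\,,
\]
form an orthonormal basis, with respect to~$dx$, of the sections over each circle $y=\mathrm{const}$. Let $\mathcal M$ be the set of all modes of all ends. For $\alpha\in\mathcal M$ we put $\kappa_\alpha\coloneqq\abs\xi$, and we write $u_\alpha(y)$ for the corresponding Fourier coefficient of a section~$u$.

The frequencies~$\xi$ form finitely many arithmetic progressions. Hence the number $\nu(\tau)$ of modes with $0<\kappa_\alpha<\tau$ is at most~$C\tau$ for all $\tau>0$. For $t\geq1$ we obtain
\begin{equation}\label{eq:modes}
\#\{\alpha:\kappa_\alpha<t\}\leq Ct\,,\qquad
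\sum_{0<\kappa_\alpha<t}\log\frac t{\kappa_\alpha}=\int_0^t\nu(\tau)\,\frac{d\tau}\tau\leq Ct\,.
\end{equation}

\subsection{Truncations}
We choose a number $y_0\in(a,b)$ for each end and remove the parts $\{y<y_0\}$ from~$X$. The remaining set~$Y$ is called a \emph{truncation}. It is compact, with smooth boundary and non-empty connected interior. Every compact subset of~$X$ lies in some truncation.

\begin{lemma}\label{lem:weyl}
The Neumann Laplacian on~$Y$, defined by the form $\norm{\nabla u}^2$ on~$H^1(Y)$, has an orthonormal basis $(e_j)_{j\in\N}$ of eigenfunctions. Its eigenvalues $\mu_j\geq0$ satisfy $\#\{j:\mu_j<t^2\}\leq Ct^2$ for $t\geq1$.
\end{lemma}

\begin{proof}
The preimage of~$Y$ in~$\h$ contains finitely many compact sets, each diffeomorphic to the unit square, whose projections cover~$Y$. Each projection has bounded multiplicity. A section $u\in H^1(Y)$ thus yields finitely many $V$-valued functions~$u_i$ on the square with
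\[
\norm u^2\leq C\sum_i\norm{u_i}^2\qquad\text{and}\qquad\sum_i\norm{\nabla u_i}^2\leq C\norm{\nabla u}^2\,.
\]
If all coefficients of frequency less than~$Ct$ in the cosine series of the~$u_i$ vanish, then $\norm{\nabla u}^2\geq t^2\norm u^2$. These are $O(t^2)$ linear conditions, so the claim follows from the min-max principle.
\end{proof}

\section{Calculations in the Ends}\label{sec:model}

We fix a truncation~$Y$ and a mode~$\alpha$, and we write $\kappa=\kappa_\alpha$. In an end we have $\Delta=-S^2(\partial_x^2+\partial_y^2)$. Hence, if $\Delta u=s(1-s)u$ there, then $v=u_\alpha$ solves
\begin{equation}\label{eq:ode}
v''=Q_sv\,,\qquad Q_s\coloneqq\kappa^2+s(s-1)S^{-2}\,.
\end{equation}
Let $\Rea s>1$. The solutions of~\eqref{eq:ode} that are square integrable near~$a$ with respect to~$S^{-2}dy$ are the multiples of the \emph{outgoing solution}
\begin{equation}\label{eq:outgoing}
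v_s(y)\coloneqq
\begin{cases}
y^s\bigl(1+c_1(s)y+c_2(s)y^2+\dotsb\bigr) & \text{if $a=0$}\,,\\
\abs y^{1/2}K_{s-1/2}(\kappa\abs y) & \text{if $a=-\infty$ and $\kappa>0$}\,,\\
\abs y^{1-s} & \text{if $a=-\infty$ and $\kappa=0$}\,.
\end{cases}
\end{equation}
Indeed, in the first case $0$ is a regular singular point with exponents $s$ and~$1-s$, and $v_s$ is given near~$0$ by the convergent Frobenius series. In the second case $v_s$ and~$v_s'$ decay exponentially, and every independent solution grows exponentially; see \cite[Chapters 5 and~7]{Olv}. In the third case a second solution is~$\abs y^s$. In all cases $v_s$ is holomorphic in~$s$ and real for real~$s$, and $v_s'\overline{v_s}\to0$ as $y\to a$. We need no uniformity in these statements.

The Dirichlet-to-Neumann map of the end acts on the mode~$\alpha$ by
\[
\Lambda(s)=\Lambda_\alpha(s)\coloneqq\frac{v_s'(y_0)}{v_s(y_0)}\,.
\]

\begin{prop}\label{prop:dtn}
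There are constants $C$ and $C_1\geq1$ with the following property. For every $n\geq2$ and every mode, $\Lambda$ continues meromorphically to~$D_n$ and satisfies $0<\Lambda(n)\leq C(\kappa+n)$. Moreover:
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item If $\kappa\geq C_1n$, then $\Lambda$ is $C$-coercive.
\item If $0<\kappa<C_1n$, then $\Lambda$ has height at most $Cn\bigl(1+\log(C_1n/\kappa)\bigr)$. If $\kappa=0$, then it has height at most~$Cn$.
\end{enumerate}
\end{prop}

The proof rests on three short lemmas. We fix $\delta>0$ such that the interval $J\coloneqq[y_0-2\delta,y_0]$ lies in~$(a,b)$, and we set
\[
y_1\coloneqq y_0-\delta\,,\qquad\rho\coloneqq\kappa+n\,,\qquad\norm v_y\coloneqq\bigl(\rho^2\abs{v(y)}^2+\abs{v'(y)}^2\bigr)^{1/2}\,.
\]

\subsection{The Ladder Operator}
For all four types of ends, the function $W\coloneqq S'/S$ satisfies
\begin{equation}\label{eq:W}
W'=-S^{-2}\,,\qquad W^2=S^{-2}+\varepsilon\,.
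\end{equation}
It is negative in cusps and positive in all other ends. The \emph{ladder operator} is
\[
L_s\coloneqq\partial_y+sW\,.
\]

\begin{lemma}\label{lem:ladder}
Suppose that $v''=Q_{s+1}v$, and let $w\coloneqq L_sv$. Then
\begin{equation}\label{eq:ladder}
w'=sWw+(\kappa^2-\varepsilon s^2)v\qquad\text{and}\qquad w''=Q_sw\,.
\end{equation}
If $\Rea s>1$, then $L_sv_{s+1}$ is a multiple of~$v_s$. Further, there is a constant~$C_0$ such that for $\abs s\leq15n$ and $y\in J$,
\begin{equation}\label{eq:distortion}
(\rho-C_0n)\norm v_y\leq\norm w_y\leq(\rho+C_0n)\norm v_y\,.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:W} we have $w'=sWv'+(\kappa^2+s^2S^{-2})v$, and substituting $v'=w-sWv$ gives the first identity. Differentiating it, we get
\[
w''=(sW'+s^2W^2+\kappa^2-\varepsilon s^2)w=Q_sw\,.
\]
By~\eqref{eq:outgoing}, the function $L_sv_{s+1}$ is $O(y^{\Rea s})$, exponentially decaying, or zero, respectively. So it is square integrable near~$a$, and hence a multiple of~$v_s$. Finally,
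\[
(\rho w,w')-\rho\,(v',\rho v)=\bigl(sW\rho v,\;sWv'+(s^2S^{-2}+\kappa^2-\rho^2)v\bigr)\,.
\]
Since $\abs s\leq15n\leq15\rho$ and $\abs{\kappa^2-\rho^2}\leq2n\rho$, this vector has length at most $C_0n\norm v_y$. The vector $(v',\rho v)$ has length~$\norm v_y$, and \eqref{eq:distortion} follows.
\end{proof}

\subsection{Energy Estimates}
For a solution~$v$ of $v''=Qv$ we consider
\[
F\coloneqq\Rea(v'\overline v)\,,\qquad\text{so that}\qquad F'=\abs{v'}^2+(\Rea Q)\abs v^2\,.
\]

\begin{lemma}\label{lem:energy}
Let $0<\theta\leq1$, and suppose that $\theta\rho^2\leq\Rea Q\leq\abs Q\leq\rho^2/\theta$ on~$J$. Then
\begin{align}
2\rho\abs{F(y)}\leq\norm v_y^2&\leq F'(y)/\theta&&\text{for $y\in J$}\,,\label{eq:energy1}\\
F(y)-F(y-\delta)&\geq c_\theta\norm v_y^2/\rho&&\text{for $y\in[y_1,y_0]$}\,,\label{eq:energy2}
\end{align}
where $c_\theta\coloneqq\theta^2(1-e^{-2\delta})/2$.
\end{lemma}

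\begin{proof}
The estimates~\eqref{eq:energy1} are immediate. The derivative $(\rho v',Qv)$ of the vector $(\rho v,v')$ has length at most $(\rho/\theta)\norm v_y$. By Gronwall's inequality and~\eqref{eq:energy1},
\[
F'(y-\tau)\geq\theta\norm v_{y-\tau}^2\geq\theta e^{-2\rho\tau/\theta}\norm v_y^2\,.
\]
We integrate over $\tau\in[0,\delta]$ and use that $\rho/\theta\geq1$.
\end{proof}

We will also use that, for $v\neq0$,
\begin{equation}\label{eq:cone}
F(y_0)\geq\frac c\rho\norm v_{y_0}^2\quad\Longrightarrow\quad c\rho\leq\Rea\frac{v'(y_0)}{v(y_0)}\leq\left|\frac{v'(y_0)}{v(y_0)}\right|\leq\frac\rho c\,.
\end{equation}
Indeed, the hypothesis forces $v(y_0)\neq0$, and for $z=v'(y_0)/v(y_0)$ it reads $\Rea z\geq c(\rho^2+\abs z^2)/\rho$.

The energy estimates apply directly on the open set
\[
\Omega_n\coloneqq\{t\in\C:\Rea t>1\,,\ \abs t<15n\,,\ \Rea(t(t-1))>n^2/4\}\,.
\]
It contains the interval $[n,11n]$ and the disc $D_n+10n$.

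\begin{lemma}\label{lem:start}
For $t\in\Omega_n$ we have $v_t(y_0)\neq0$ and
\[
c\rho\leq\Rea\Lambda(t)\leq\abs{\Lambda(t)}\leq C\rho\,,\qquad\norm{v_t}_{y_1}\leq Ce^{-c\rho}\norm{v_t}_{y_0}\,.
\]
\end{lemma}

\begin{proof}
Let $v=v_t$. Since $\Rea Q_t>0$ on~$(a,b)$, the function~$F$ is increasing. It tends to~$0$ at~$a$, so it is positive. Lemma~\ref{lem:energy} applies with $\theta$ independent of $n$, $t$ and~$\kappa$, and we obtain
\[
c\norm v_y^2\leq\rho F(y)\leq\norm v_y^2\qquad\text{and}\qquad F'(y)\geq2\theta\rho F(y)\qquad\text{on $[y_1,y_0]$}\,.
\]
The bounds for~$\Lambda(t)$ follow from~\eqref{eq:cone}. The last claim follows from $F(y_1)\leq e^{-2\theta\delta\rho}F(y_0)$.
\end{proof}

\subsection{Continuation of the Dirichlet-to-Neumann Map}

\begin{proof}[Proof of Proposition~\ref{prop:dtn}]
The bound for~$\Lambda(n)$ is contained in Lemma~\ref{lem:start}. In a cusp with $\kappa=0$ we have $\Lambda(s)=(s-1)/\abs{y_0}$, which has bounded height. We exclude this case from now on.

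For $t\in\Omega_n$ we normalize $v_t$ such that $v_t(y_0)=1$. For $s\in D_n$ we set
\[
w_s\coloneqq L_sL_{s+1}\dotsm L_{s+10n-1}\,v_{s+10n}\,.
\]
By Lemma~\ref{lem:ladder}, $w_s$ solves~\eqref{eq:ode}, and it is a multiple of~$v_s$ if $\Rea s>1$. Its Cauchy data are holomorphic in $s\in D_n$. We will see in both cases below that $w_n(y_0)\neq0$. Hence the continuation of~$\Lambda$ is given by
\[
\Lambda(s)=w_s'(y_0)/w_s(y_0)\,.
\]

\smallskip\noindent\textbf{High modes.}
Let $\kappa\geq C_1n$ and $s\in D_n$. If $C_1$ is large, then $\rho\geq2C_0n$, and $Q_s$ satisfies the hypothesis of Lemma~\ref{lem:energy} with $\theta=1/2$. By~\eqref{eq:distortion}, each of the $10n$ steps multiplies $\norm\cdot_y$ by a factor in $[\rho/2,3\rho/2]$. Thus $w_s\neq0$, and Lemma~\ref{lem:start} gives
\[
\frac{\norm{w_s}_{y_1}}{\norm{w_s}_{y_0}}\leq3^{10n}\,\frac{\norm{v_{s+10n}}_{y_1}}{\norm{v_{s+10n}}_{y_0}}\leq C\bigl(3^{10}e^{-cC_1}\bigr)^n\,,
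\]
where $c$ and~$C$ do not depend on~$C_1$. We fix $C_1$ so large that the right hand side is at most $\sqrt{c_\theta}$ for all~$n$ and all ends. Then \eqref{eq:energy2} and~\eqref{eq:energy1}, applied to~$w_s$, yield
\[
F(y_0)\geq\frac{c_\theta}\rho\norm{w_s}_{y_0}^2-\frac1{2\rho}\norm{w_s}_{y_1}^2\geq\frac{c_\theta}{2\rho}\norm{w_s}_{y_0}^2\,.
\]
By~\eqref{eq:cone}, we have $w_s(y_0)\neq0$ and $c\rho\leq\Rea\Lambda(s)\leq\abs{\Lambda(s)}\leq C\rho$ on all of~$D_n$. This proves~(i).

\smallskip\noindent\textbf{Low modes.}
Let $\kappa<C_1n$, so that $n\leq\rho\leq Cn$. Lemma~\ref{lem:start} and~\eqref{eq:distortion} give
\begin{equation}\label{eq:upper}
n\abs{w_s(y_0)}+\abs{w_s'(y_0)}\leq(Cn)^{10n+1}\qquad\text{for $s\in D_n$}\,.
\end{equation}
We compare this with the values at $s=n$. For $t=n,\dotsc,11n-1$ we have $L_tv_{t+1}=\gamma_tv_t$, where $\gamma_t\coloneqq\Lambda(t+1)+tW(y_0)$. Therefore
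\[
w_n(y_0)=\prod_{t=n}^{11n-1}\gamma_t\,,\qquad w_n'(y_0)=\Lambda(n)\,w_n(y_0)\,,\qquad\Lambda(n)\geq cn\,.
\]
If the end is not a cusp, then $W(y_0)>0$ and hence $\gamma_t\geq cn$. In a cusp, the first identity in~\eqref{eq:ladder} at $y=y_0$ reads
\[
\gamma_t\,\bigl(\Lambda(t)+t\abs{W(y_0)}\bigr)=\kappa^2\,,
\]
and hence $\gamma_t\geq c\kappa^2/n$. We now take
\[
p(s)\coloneqq w_s'(y_0)/w_n'(y_0)\,,\qquad q(s)\coloneqq w_s(y_0)/w_n(y_0)\,.
\]
By~\eqref{eq:upper}, $\abs p+\abs q$ is at most $C^n(C_1n/\kappa)^{20n}$ in a cusp and at most~$C^n$ in all other ends. This proves~(ii).
\end{proof}

\section{Meromorphic Continuation of the Resolvent}\label{sec:resolvent}

For a truncation~$Y$ we consider $R_Y(s)\coloneqq1_YR_{X,\chi}(s)1_Y$ as an operator on~$L^2(Y)$. The following proposition is the source of both theorems.

\begin{prop}\label{prop:matrix}
For every $n\geq2$ there are a square matrix~$M(s)$ and bounded operators $G_0(s)$, $G_1(s)$, $G_2(s)$, all holomorphic on~$D_n$, such that
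\begin{equation}\label{eq:det}
M(n)=\I\,,\qquad\abs{\det M(s)}\leq e^{Cn^2}\quad\text{for $s\in D_n$}\,,
\end{equation}
and, for $s$ near~$n$,
\begin{equation}\label{eq:formula}
R_Y(s)=G_0(s)+G_1(s)M(s)^{-1}G_2(s)\,.
\end{equation}
\end{prop}

\begin{proof}
We use the indices $k\in\N\sqcup\mathcal M$. For $u\in H^1(Y)$, $j\in\N$ and $\alpha\in\mathcal M$ we set
\begin{align*}
\hat u_j&\coloneqq(u,e_j)_{L^2(Y)}\,,&\lambda_j(s)&\coloneqq\mu_j+s(s-1)\,,\\
\hat u_\alpha&\coloneqq u_\alpha(y_0)\,,&\lambda_\alpha(s)&\coloneqq\Lambda_\alpha(s)\,.
\end{align*}

\smallskip\noindent\textbf{The equation on~$Y$.}
Let $s\in\Omega_n\cap D_n$, let $f\in L^2(Y)$, extended by zero, and let $u\coloneqq R_{X,\chi}(s)f$. By elliptic regularity, $u\in H^2_\loc(X)$. Hence each $u_\alpha$ is continuously differentiable. On $(a,y_0)$ it is a square integrable solution of~\eqref{eq:ode}, so $u_\alpha'(y_0)=\Lambda_\alpha(s)\hat u_\alpha$. For $\varphi\in H^1(Y)$, Green's formula reads
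\[
(f,\varphi)=(\nabla u,\nabla\varphi)+s(s-1)(u,\varphi)+\int_{\partial Y}(\partial_yu,\varphi)_V\,dx\,,
\]
where the first three inner products are taken over~$Y$. By Parseval's identity, this is
\begin{equation}\label{eq:weak}
(f,\varphi)=\sum_k\lambda_k(s)\,\hat u_k\overline{\hat\varphi_k}\,.
\end{equation}
From now on we equip $H^1(Y)$ with the inner product
\[
(u,\varphi)_n\coloneqq\sum_k\lambda_k(n)\,\hat u_k\overline{\hat\varphi_k}\,.
\]
It is equivalent to the usual one, since $0<\Lambda_\alpha(n)\leq C(\kappa_\alpha+n)$ and since the trace theorem gives $\sum_\alpha(1+\kappa_\alpha)\abs{\hat u_\alpha}^2\leq C\norm u_{H^1}^2$. The constants in this equivalence play no role. We denote the inclusion $H^1(Y)\to L^2(Y)$ by~$\iota$.

\smallskip\noindent\textbf{Splitting the indices.}
Let $\mathcal B$ be the finite set of all $j$ with $\mu_j<60n^2$ and all $\alpha$ with $\kappa_\alpha<C_1n$. For $k\notin\mathcal B$, the function~$\lambda_k$ is $C$-coercive. For modes this is Proposition~\ref{prop:dtn}(i), and for $k=j$ it follows from $\abs{\lambda_j(s)-\mu_j}\leq\mu_j/2$. Hence
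\[
(A(s)u,\varphi)_n\coloneqq\sum_{k\notin\mathcal B}\lambda_k(s)\,\hat u_k\overline{\hat\varphi_k}+\sum_{k\in\mathcal B}\lambda_k(n)\,\hat u_k\overline{\hat\varphi_k}
\]
defines a bounded holomorphic family of operators on~$H^1(Y)$ for $s\in D_n$, with $\Rea(A(s)u,u)_n\geq C^{-1}(u,u)_n$. By the Lax--Milgram lemma, $A(s)$ is invertible and $\norm{A(s)^{-1}}\leq C$.

For $k\in\mathcal B$ we write $\lambda_k=\lambda_k(n)p_k/q_k$, where $p_k(n)=q_k(n)=1$ and $\abs{p_k}+\abs{q_k}\leq e^{h_k}$. For $k=j$ we take $q_j=1$ and $h_j=\log181$, as $\abs{\lambda_j(s)}\leq90n^2$ and $\lambda_j(n)\geq n^2/2$. For modes we use Proposition~\ref{prop:dtn}(ii). Lemma~\ref{lem:weyl} and~\eqref{eq:modes} then show that
\begin{equation}\label{eq:heights}
\sum_{k\in\mathcal B}(1+h_k)\leq Cn^2\,.
\end{equation}

\smallskip\noindent\textbf{The matrix.}
Let $p$ and~$q$ be the diagonal matrices with entries $p_k$ and~$q_k$, and let
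\[
T\colon H^1(Y)\to\C^{\mathcal B}\,,\qquad Tu\coloneqq\bigl(\lambda_k(n)^{1/2}\,\hat u_k\bigr)_{k\in\mathcal B}\,.
\]
Then $\norm T\leq1$. We define
\[
M\coloneqq q+(p-q)\,TA^{-1}T^*\,.
\]
Clearly $M(n)=\I$. The $k$-th row of~$M(s)$ has Euclidean length at most~$Ce^{h_k}$. By Hadamard's inequality, $\abs{\det M(s)}$ is at most the product of these lengths, so \eqref{eq:heights} gives~\eqref{eq:det}.

For $s$ near~$n$, the matrices $q$ and~$M$ are invertible, and \eqref{eq:weak} says that
\[
Au+T^*\zeta=\iota^*f\,,\qquad\text{where}\quad q\zeta=(p-q)Tu\,.
\]
We insert $u=A^{-1}(\iota^*f-T^*\zeta)$ into the second equation and find $M\zeta=(p-q)TA^{-1}\iota^*f$. Thus
\[
R_Y=\iota A^{-1}\iota^*-\iota A^{-1}T^*\,M^{-1}\,(p-q)TA^{-1}\iota^*\,,
\]
which is~\eqref{eq:formula}.
\end{proof}

By Cramer's rule, the right hand side of~\eqref{eq:formula} is meromorphic on~$D_n$. By the identity theorem, it agrees with~$R_Y(s)$ on the connected set of all $s\in D_n\setminus(1/2,1]$ with $\Rea s>1/2$. Since the discs~$D_n$ increase to~$\C$, the family~$R_Y$ continues meromorphically to~$\C$. By Lemma~\ref{lem:rank}, the coefficients of its principal parts have finite rank. It remains to compare different truncations.

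\begin{lemma}\label{lem:independent}
Let $s_0\in\C$ and $k\geq1$. The rank of the coefficient of $(s-s_0)^{-k}$ in the Laurent expansion of~$R_Y$ does not depend on~$Y$.
\end{lemma}

\begin{proof}
It suffices to compare two truncations $Y\subset Y'$. Let $B_k$ be the coefficient for~$R_{Y'}$, so that $1_YB_k1_Y$ is the one for~$R_Y$. For $f\in L^2(Y')$, the identity $(\Delta-s(1-s))R_{Y'}(s)f=f$ in the interior of~$Y'$ persists under continuation. Comparing coefficients, we obtain
\[
(\Delta-s_0(1-s_0))B_kf=(1-2s_0)B_{k+1}f-B_{k+2}f\,.
\]
Since $B_k=0$ for large~$k$, each $B_kf$ is annihilated by a power of $\Delta-s_0(1-s_0)$. Solutions of homogeneous elliptic equations with real-analytic coefficients are real-analytic \cite[Theorem~8.6.1]{Hor}, and the interior of~$Y'$ is connected. Therefore $1_Y$ is injective on the range of~$B_k$.

The same holds for~$B_k^*$, which is the corresponding coefficient at~$\overline{s_0}$, because $R_{Y'}(s)^*=R_{Y'}(\overline s)$. As adjoints have equal rank,
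\[
\rank B_k=\rank(1_YB_k)=\rank(B_k^*1_Y)=\rank(1_YB_k^*1_Y)=\rank(1_YB_k1_Y)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merom}]
The meromorphic families~$R_Y$ are compatible under restriction. By Lemma~\ref{lem:independent}, they all have the same poles with the same orders. Since the truncations exhaust~$X$, they define a meromorphic family $L^2_\cpt\to L^2_\loc$ that continues~$R_{X,\chi}$. The rank of a coefficient of a principal part is the supremum of the ranks of its cutoffs. By Lemma~\ref{lem:independent}, it equals the rank of the corresponding coefficient of any one~$R_Y$, which is finite.
\end{proof}

\section{Counting the Resonances}\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We fix one truncation~$Y$. As we have just seen, $m_{X,\chi}(s_0)$ is the rank of the residue of~$R_Y$ at~$s_0$. Let $n\geq2$ and let $M$ be as in Proposition~\ref{prop:matrix}. For $s_0\in D_n$, Lemma~\ref{lem:rank} and~\eqref{eq:formula} show that $m_{X,\chi}(s_0)$ is at most the order of vanishing of $\det M$ at~$s_0$.

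The disc $\{\abs s<n\}$ is contained in $\{\abs{s-n}<2n\}$. We apply Jensen's formula to $\det M$ on the circle $\abs{s-n}=3n$. With~\eqref{eq:det} we obtain
\[
N_{X,\chi}(n)\,\log\frac32\leq\max_{\abs{s-n}=3n}\log\abs{\det M(s)}-\log\abs{\det M(n)}\leq Cn^2\,.
\]
Since $N_{X,\chi}$ is non-decreasing, the theorem follows.
\end{proof}

\end{document}
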